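\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{times}
\usepackage[breaklinks]{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\md}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The exact speedup from a typical deterministic jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take an arbitrary doubly stochastic matrix on $n$ states and alternate its steps with a fixed bijection. We show that for almost every bijection, from every starting state, and at all times up to a small power of $n$, the distance to stationarity is essentially the chance that the path followed so far has probability above $1/n$. This gives a necessary and sufficient condition for cutoff, Gaussian profiles and bounded windows. A second theorem, valid at all times, gives a contraction rate of the optimal order. The results extend theorems of Chatterjee and Diaconis and of Ben-Hamou and Peres, and need no sparsity, laziness or irreducibility.
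\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $f$ be a bijection of $\zz_n$, and consider the walk
\[
X_{k+1}=f(X_k)+\ep_{k+1}\pmod n,
\]
where the $\ep_i$ are independent and uniform on $\{-1,0,1\}$. At most $3^k$ sites can be reached in $k$ steps, so no choice of $f$ mixes in much less than $\log_3 n$ steps. The identity needs order $n^2$ steps. Chatterjee and Diaconis \cite{cd} discovered that almost every $f$ needs only $O(\log n)$, and Ben-Hamou and Peres \cite{bp} sharpened this to $(1+o(1))\log_3 n$. We will see that almost every $f$ meets the counting bound up to an additive constant.

The counting bound makes sense for any chain with uniform stationary distribution: the chain cannot be mixed while its own path is likely to have probability much larger than $1/n$. Our main result is that after composing with a typical bijection, this is the only obstruction. It holds for every doubly stochastic matrix, including dense, reducible and partly deterministic ones.

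The results are stated in Section \ref{results} and compared with the literature in Section \ref{review}. Section \ref{sketch} outlines the proofs, which occupy Sections \ref{proof1}--\ref{proof3}. Section \ref{open} shows by example which restrictions cannot be removed, and lists what remains open.

\section{Speedup by a typical bijection}\label{results}
Let $S$ be a set with $n$ elements, and let $P=(p(a,b))_{a,b\in S}$ be doubly stochastic. Write $\delta$ for its smallest positive entry and $\Delta$ for its largest entry. Given a bijection $f:S\to S$, the chain that applies $f$ and then moves according to $P$ has transition matrix
\[
Q(a,b)=Q_f(a,b):=p(f(a),b).
\]
The uniform distribution $\mu$ is stationary for $Q$. Let $\bp_x$ and $\be_x$ refer to the $Q$-chain $X_0,X_1,\ldots$ started at $x$, with $f$ fixed. Put
\[
d_x(k):=\|Q^k(x,\cdot)-\mu\|_{TV},\qquad d(k):=\max_{x} d_x(k),\qquad \bar d(k):=\frac1n\sum_{x}d_x(k).
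\]
The \emph{weight} of a path is the product of the entries of $Q$ along it. The weight and the \emph{information} of the first $k$ steps of the chain are
\[
W_k:=\prod_{j=1}^kQ(X_{j-1},X_j),\qquad I_k:=\log(1/W_k).
\]
Three questions guide the paper. (a) What is $d_x(k)$ for a typical $f$? (b) Exactly when is there a cutoff? (c) How does the speedup degrade when $P$ is nearly deterministic? The first theorem answers (a).

\begin{thm}\label{thm1}
There is a universal constant $n_0$ with the following property. Let $n\ge n_0$, let $P$ be any doubly stochastic matrix on $S$, and let $n^{-1/500}\le\ep\le1$. For all but a fraction $n^{-1/2}$ of bijections $f$, for every $x\in S$ and every $1\le k\le n^{1/500}$,
\begin{equation}\label{main}
\bp_x\bigl(I_k\le\log n-\log(1/\ep)\bigr)-\ep\le d_x(k)\le\bp_x\bigl(I_k\le\log n+25\log L\bigr)+\ep,
\end{equation}
where $L:=k(\log n)/\ep$. If $\delta\ge n^{-1/25}$, then $25\log L$ can be replaced by $3\log(4/\ep)$.
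\end{thm}

The lower bound is elementary, and is true for all $f$ and $k$. The content of the theorem is the upper bound. When $k$ and $1/\ep$ are at most powers of $\log n$, the two thresholds differ by $O(\log\log n)$, and Section \ref{open} shows that this order cannot be improved in general. We have not tried to optimize the numerical constants.

The probabilities in \eqref{main} may still depend on $f$. The next theorem removes this dependence. Let $(V,B)$ be a random pair with $\pp(V=v,B=b)=p(v,b)/n$, and set
\[
\xi:=\log\frac1{p(V,B)},\qquad h:=\ee\,\xi,\qquad\sigma^2:=\operatorname{Var}\xi.
\]
Thus $h$ is the average entropy of a row of $P$. Let $J_k$ be a sum of $k$ independent copies of $\xi$.

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, for all but a fraction $n^{-1/2}$ of bijections and every $1\le k\le n^{1/500}$,
\[
\pp\bigl(J_k\le\log n-\log(1/\ep)\bigr)-2\ep\le\bar d(k)\le\pp\bigl(J_k\le\log n+25\log L\bigr)+2\ep.
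\]
Moreover, for every integer $T\le k$ with $\Delta^T<L^{-9}$,
\[
d(k)\le\pp\bigl(J_{k-T}\le\log n+25\log L\bigr)+2\ep.
\]
\end{thm}

Now let $P$ vary with $n$, let $f$ be uniformly random, and put $t:=(\log n)/h$. We say that $d$ has a \emph{cutoff} at a sequence of times $t'$ if $d(\lfloor st'\rfloor)$ tends in probability to $1$ for $0<s<1$ and to $0$ for $s>1$. The same definition applies to $\bar d$. Here is the answer to (b).

\begin{cor}\label{cor1}
Suppose that $t\to\infty$ and $t=n^{o(1)}$. Then $\bar d$ has a cutoff if and only if
\begin{equation}\label{varent}
\sigma^2=o(h\log n),
\end{equation}
and in that case the cutoff is at $t$. The same is true of $d$ if all rows of $P$ are rearrangements of one another, or if
\begin{equation}\label{burn}
\log(t\log n)=o\bigl(t\log(1/\Delta)\bigr).
\end{equation}
\end{cor}

The theorems are precise enough to see inside the cutoff window, and to begin answering (c).

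\begin{cor}\label{cor2}
The following hold for a uniformly random $f$ as $n\to\infty$.
\begin{enumerate}
\item Suppose that every positive entry of $P$ equals $1/m$, where $2\le m\le n^{1/25}$, and fix $\ep\in(0,1)$. With probability tending to one, $d(k)\le\ep$ for all $k>\log_mn+3\log_m(4/\ep)$.
\item Suppose that $\Delta<1$ and that $\delta$ and $\sigma$ are bounded away from zero. For each $\lambda\in\rr$,
\[
d\bigl(\lfloor t+\lambda\sigma\sqrt t/h\rfloor\bigr)\to\frac1{\sqrt{2\pi}}\int_\lambda^\infty e^{-s^2/2}\,ds\quad\text{in probability.}
\]
\item Suppose that $\eta:=\min\{1-\Delta,1/2\}\ge n^{-1/600}$. With probability tending to one, $d(k)\le1/4$ for all $k\ge5\log n/(\eta\log(1/\eta))$.
\end{enumerate}
\end{cor}

Part (1) with $m=3$ is the claim made in Section \ref{intro}. The order in part (3) is optimal. For the walk on $\zz_n$ with step probabilities $\eta/2,1-\eta,\eta/2$, we have $\be_xI_k=O(k\eta\log(1/\eta))$ for every $f$. By Markov's inequality and the lower bound in \eqref{main}, no bijection mixes in less than a constant times $\log n/(\eta\log(1/\eta))$ steps.

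Our last theorem restricts neither $k$ nor $P$. Norms are Euclidean.

\begin{thm}\label{thm3}
There are universal constants $c,C>0$ such that for any doubly stochastic $P$, all but a fraction $Cn^{-1/8}$ of bijections satisfy
\[
\|Q^3u\|\le\bigl(1-c(1-\Delta)\bigr)\|u\|\quad\text{for all }u\in\rr^S\text{ with }\textstyle\sum_au(a)=0.
\]
Consequently, $d(k)\le\frac{\sqrt n}2(1-c(1-\Delta))^{\lfloor k/3\rfloor}$ for all $k\ge0$.
\end{thm}

The rate has the right order: for the walk just mentioned, $\|Q^3u\|\ge(1-2\eta)^3\|u\|$ for all $f$ and $u$.

\section{Related previous work}\label{review}
The model is due to Chatterjee and Diaconis \cite{cd}. They assume that $P$ is irreducible, with positive diagonal and symmetric support, and prove that
\[
d(k)\le\frac{\sqrt n}2(1-c\delta^{10})^{(k-2)/4}
\]
for all but a fraction $C_1n^{-C_2/\delta}$ of bijections. Their assumptions imply $1-\Delta\ge\delta$. So Theorem \ref{thm3} replaces $\delta^{10}$ by $\delta$ and drops the assumptions, and Corollary \ref{cor2}(3) gives the optimal order $\log n/(\delta\log(1/\delta))$ for the mixing time when $\delta\ge n^{-1/600}$. Their exceptional fraction, which uses irreducibility, is smaller than ours when $\delta$ is small.

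The closest result is Theorem 1 of Ben-Hamou and Peres \cite{bp}. They prove a cutoff for $d$ at time $t$ under the three hypotheses
\begin{equation}\label{bphyp}
\delta=n^{-o(1)},\qquad\sup_n\Delta<1,\qquad h=o(\log n/\log\log n).
\end{equation}
(They compose in the opposite order, which only relabels the states.) The last two hypotheses imply \eqref{burn} and the conditions on $t$ in Corollary \ref{cor1}. The first implies \eqref{varent}, because $\sigma^2\le h\log(1/\delta)$. Their theorem is thus a special case of that corollary, while Theorem \ref{thm1} needs none of \eqref{bphyp}. They also improve the dependence on $\delta$ in the deterministic expansion criterion of \cite{cd}.

Bordenave, Qiu and Zhang \cite{bqz} bound the second eigenvalue of $Q$ by essentially the normalized Hilbert--Schmidt norm of $P$, under sparsity and regularity conditions. Where it applies, their bound on that eigenvalue is more precise than the one implied by Theorem \ref{thm3}.

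Cutoff in random environments goes back, for random regular graphs, to Lubetzky and Sly \cite{ls}. Ben-Hamou and Salez \cite{bs} and Bordenave, Caputo and Salez \cite{bcs1} obtained Gaussian profiles for non-backtracking and directed walks. The entropic time for matrices with independently permuted rows is treated in \cite{bcs2}. Hermon, Sly and Sousi \cite{hss} add a random matching to a fixed graph, and Dubail \cite{dubail} mixes one chain with a permuted copy of another. All of these models are sparse. Variance conditions on information, in the spirit of \eqref{varent}, are central to the work of Salez \cite{salez}.

Specific bijections require quite different tools. For the doubling map see Chung, Diaconis and Graham \cite{cdg} and Eberhard and Varj\'u \cite{ev}. For inversion modulo a prime see He, Pham and Xu \cite{hpx}.

Several ingredients below are borrowed. The lower bound by path weights, the coupling with independent samples, and the observation that a small neighborhood contains at most one coincidence come from \cite{ls,bcs1,bcs2,bp}. Size biasing by a switching is a standard device in Stein's method; see Cook, Goldstein and Johnson \cite{cgj} for its use on random graphs. The concentration inequality is Talagrand's \cite{tal}. The shape of \eqref{main} resembles the resolvability bounds of Han and Verd\'u \cite{hv} in information theory.

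\section{Proof sketch}\label{sketch}
The upper bound in \cite{bp} grows one tree forward from the start and another backward from the target, and then joins them. This is hard to arrange when a single step can carry a large part of the information $\log n$. We explore only a small neighborhood of the start, and never look around the target.

Suppose first that the initial distribution has small atoms. Let $Z(y)$ be the density of the chain at the final time. The expected distance to stationarity is governed by the difference between the laws of $Z$ at the endpoint of the chain and at a uniform point. Swapping the value of $f$ at the starting point with its value at a uniform point turns the first law into the second. The swap destroys the path just followed and little else, so it lowers $Z$ by about $n$ times the weight of that path. This bounds the expected distance. Small atoms also mean that no single value of $f$ has much influence, so Talagrand's inequality makes the bound hold with overwhelming probability.

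For a fixed start $x$, we reveal $f$ on a small set around $x$, chosen so that the exit distribution has small atoms. The preceding argument then applies to the exit distribution. Inside the set there are at most two relevant paths of a given length between $x$ and any state, so almost no information is lost there.

For Theorem \ref{thm3}, we replace $P$ by a pair of auxiliary random permutations. A counting argument shows that three conjugates of a permutation without fixed points generate an expander.

\section{Proof of Theorem \ref{thm1}}\label{proof1}
The lower bound is quickly done. The set $A$ of states $y$ with $Q^k(x,y)\ge1/(\ep n)$ has $\mu(A)\le\ep$, and $W_k\ge1/(\ep n)$ implies $X_k\in A$. Hence $d_x(k)\ge\bp_x(W_k\ge1/(\ep n))-\ep$.

For the upper bound, fix $k$ and $\ep$, and put
\[
\kappa:=L^{-6},\qquad\rho:=n^{-1/25},\qquad\ep':=k/L=\ep/\log n.
\]
Since $L\le n^{1/250}\log n$, we may choose $n_0$ so that $k+1\le L$ and $L^8\le1/\rho$. All implicit constants in this section are universal. The symbols $\pp$ and $\ee$ average over $f$ as well as over the chain. Unless stated otherwise, $f$ is uniform. We write $\bp_x^f$ when the bijection needs to be displayed, and $p(v,A):=\sum_{b\in A}p(v,b)$.

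We begin with two facts about a chain whose starting point $z$ is fixed in advance.

\begin{lmm}\label{iid}
The pairs $(f(X_{j-1}),X_j)$, $1\le j\le k$, can be coupled with independent copies $(V_j,B_j)$ of $(V,B)$ so that, with probability at least $1-k^2/n$, the two sequences agree and $X_0,\ldots,X_k$ are distinct.
\end{lmm}
\begin{proof}
Both $V$ and $B$ are uniform on $S$. So with probability at least $1-k^2/n$, the $V_j$ are distinct and $z,B_1,\ldots,B_k$ are distinct. A sequence $(v_j,b_j)$ with these properties has probability $n^{-k}\prod_jp(v_j,b_j)$ under independent sampling. For the chain, its probability is at least as large, since $n^k$ is replaced by $n(n-1)\cdots(n-k+1)$.
\end{proof}

\begin{lmm}\label{other}
Let $1\le r\le k$, let $E_0$ be the event that $X_0,\ldots,X_r$ are distinct, and let
\[
R:=\sum_{j=1}^kQ^j(z,X_r)-W_r.
\]
Then $\ee[R;E_0]\le6k^4/n$.
\end{lmm}
\begin{proof}
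Work on $E_0$, and let $\Gamma=\{X_0,\ldots,X_r\}$. Call a step $a\to b$ \emph{stray} if $b\in\Gamma$ and it is not one of the steps $X_{j-1}\to X_j$, $1\le j\le r$. The quantity $R$ is the total weight of the paths of lengths $1,\ldots,k$ from $z$ to $X_r$, other than $(X_0,\ldots,X_r)$. Tracing such a path backward shows that it contains a stray step.

Let $s(a)$ be the probability that a step from $a$ is stray. Let $X'$ be a second chain from $z$, conditionally independent of $X$ given $f$. A union bound over the length of the path and the time of the stray step gives
\[
\ee[R;E_0]\le k^2\,\ee\Bigl[\max_{i<k}s(X_i');E_0\Bigr].
\]
The maximum of $s$ over $X_0,\ldots,X_{r-1}$ is at most
\[
\min\biggl\{1,\ \sum_{j=1}^r\sum_{0\le l\le r,\,l\ne j}p(f(X_{j-1}),X_l)\biggr\}.
\]
Under independent sampling each summand has mean $1/n$, because the columns of $P$ sum to one. By Lemma \ref{iid}, the displayed quantity has mean at most $2k^2/n$.

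For the remaining states, run $X$ for $r$ steps and then $X'$ for $k$ steps, revealing values of $f$ only when they are needed. At most $k$ values $f(a)$ are revealed for $X'$. Given the past, each is uniform over at least $n-2k$ possibilities, so $s(a)=p(f(a),\Gamma)$ has conditional mean at most $(k+1)/(n-2k)\le4k/n$. These states contribute at most $4k^2/n$ to the expected maximum.
\end{proof}

Define a \emph{source} to be a function $\nu:S\times\{0,\ldots,k\}\to[0,1]$ such that
\[
\sum_{z,r}\nu(z,r)\le1,\qquad\sum_r\nu(z,r)\le\kappa\quad\text{for every }z.
\]
Think of $\nu(z,r)$ as mass placed at $z$ with $r$ steps still to go. Its final density, and the excess of that density over $1$, are
\[
Z_f(y):=n\sum_{z,r}\nu(z,r)Q_f^r(z,y),\qquad D(f):=\frac1n\sum_y(Z_f(y)-1)_+.
\]
We will compare $D$ with
\[
\Phi(f):=\sum_{z,r}\nu(z,r)\,\be_z^f\,\phi(\nu(z,r),W_r),
\]
where $\phi(a,w):=1$ if $w>\kappa$, and $\phi(a,w):=\min\{1,naw/\ep\}$ otherwise. The next proposition is the heart of the proof.

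\begin{prop}\label{mean}
For any source, $\ee D(f)\le\ee\Phi(f)+\ep/4+O(\ep')$.
\end{prop}
\begin{proof}
Let $\psi(s):=\min\{1,(s-1)_+/\ep\}$ and $\bar\psi:=n^{-1}\sum_y\ee\psi(Z_f(y))$. We have $(s-1)_+\le(s-1)\psi(s)+\ep/4$. Since $\nu$ has mass at most one, it follows that
\[
\ee D(f)\le\frac\ep4+\sum_{z,r}\nu(z,r)\bigl(\ee\psi(Z_f(X_r))-\bar\psi\bigr),
\]
where in each term the chain starts at $z$. It therefore suffices to show, for each $(z,r)$ with $\nu(z,r)>0$, that
\begin{equation}\label{goal}
\ee\psi(Z_f(X_r))-\bar\psi\le\ee\phi(\nu(z,r),W_r)+O(\ep').
\end{equation}
If $r=0$, then $\phi=1$ and this is clear. Suppose that $r\ge1$.

Let $U$ be uniform on $S$ and independent of $f$ and the chain. Obtain $g$ from $f$ by swapping the values at $z$ and $U$. Let $E$ be the event that $E_0$ holds and $U\notin\{X_1,\ldots,X_{r-1}\}$. By Lemma \ref{iid}, $\pp(E^c)\le2k^2/n$. On $E$, the weight of $(z,X_1,\ldots,X_r)$ under $f$ equals the weight of $(U,X_1,\ldots,X_r)$ under $g$. The map $(f,U)\mapsto(g,U)$ is a bijection, so
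\begin{equation}\label{switch}
\ee[\psi(Z_g(X_r));E]\le\frac1{n\cdot n!}\sum_{g}\sum_{a,y\in S}Q_g^r(a,y)\psi(Z_g(y))=\bar\psi.
\end{equation}
The last equality holds because $Q_g^r$ is doubly stochastic.

It remains to compare $Z_f$ and $Z_g$ at $y=X_r$. Expand $Z_f(y)$ as a sum over paths from the source to $y$. Let $Z^{(a)}$ be the contribution of the paths that visit $a$ before their final time. Paths counted in neither $Z^{(U)}$ nor $Z^{(z)}$ have the same weight under $g$. Thus
\[
Z_g(y)\ge Z_f(y)-Z^{(U)}-Z^{(z)}.
\]
The function $\psi$ is increasing and $1/\ep$-Lipschitz, and it is constant on $[2,\infty)$. In particular, $\psi(s)-\psi((1-\alpha)s)\le2\alpha/\ep$ for $s\ge0$ and $0\le\alpha\le1$. Hence
\begin{equation}\label{loss}
\psi(Z_f(y))-\psi(Z_g(y))\le\frac{2Z^{(U)}}{\ep Z_f(y)}+\min\{1,Z^{(z)}/\ep\}.
\end{equation}
Since $\sum_aZ^{(a)}\le kZ_f(y)$, the first term on the right has mean at most $2k/(\ep n)$.

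For the second term, let
\[
m_j:=\sum_{z'}\sum_{r'\ge j}\nu(z',r')Q^{r'-j}(z',z),\qquad1\le j\le k,
\]
be the mass at $z$ when $j$ steps remain. Then $Z^{(z)}\le n\sum_jm_jQ^j(z,y)$. The columns of each power of $Q$ sum to one, so $m_j\le k\kappa$. Write $m_r=\nu(z,r)+b$, where $b$ collects the terms with $r'>r$. By Lemma \ref{iid}, $\ee Q^i(z',z)\le2k^2/n$ for $1\le i\le k$, and so $\ee b\le2k^2/n$. With $R$ as in Lemma \ref{other},
\[
Z^{(z)}\le n\nu(z,r)W_r+nbW_r+nk\kappa R.
\]
Considering separately the cases $W_r>\kappa$ and $W_r\le\kappa$, we get
\[
\min\{1,Z^{(z)}/\ep\}\le\phi(\nu(z,r),W_r)+n\kappa(b+kR)/\ep.
\]
The expectation of the last term on $E$ is at most $8k^5\kappa/\ep=O(\ep')$. Also $k^2/n$ and $k/(\ep n)$ are $O(\ep')$. Together with \eqref{switch} and \eqref{loss}, this proves \eqref{goal}.
\end{proof}

Next we pass from expectations to high probability. For two bijections $f$ and $g$, let
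\[
\alpha(f,g):=\sum_{z,r}\nu(z,r)\,\bp_z^f\bigl(f(X_j)\ne g(X_j)\text{ for some }0\le j<r\bigr).
\]
A path on which this event fails has the same weight under $f$ and $g$, so $\alpha$ is symmetric. Call a function $F$ of the bijection \emph{stable} if $|F(f)-F(g)|\le\alpha(f,g)$ for all $f,g$.

Any function of the form $\sum_{z,r}\nu(z,r)\be_z^f\varphi_{z,r}(W_r)$ with $0\le\varphi_{z,r}\le1$ is stable. In particular, $\Phi$ is stable. So is $D$: the measures $Z_f/n$ and $Z_g/n$ arise from a common measure by adding mass $\alpha(f,g)$, and this addition increases the excess by an amount between $0$ and $\alpha(f,g)$.

We use Talagrand's inequality for permutations \cite[Theorem 5.1]{tal}. For a nonempty set $\mathcal A$ of bijections between two given finite sets, put
\[
\operatorname{dist}(f,\mathcal A):=\sup_{c\ge0,\ \|c\|\le1}\ \min_{g\in\mathcal A}\sum_{a:f(a)\ne g(a)}c_a.
\]
The inequality says that $\pp(f\in\mathcal A)\,\ee\exp(\operatorname{dist}(f,\mathcal A)^2/16)\le1$ for uniform $f$.

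\begin{prop}\label{conc}
Let $H\subseteq S$ with $|H|\le L^7$. Let $\nu$ be a source with no mass on $H$, and let $F$ be stable. Let $f$ be uniform among the bijections with prescribed values on $H$, and let $g$ be uniform among all bijections. With probability at least $1-4n^{-4}$,
\[
F(f)=\ee F(g)+O(\ep').
\]
\end{prop}
\begin{proof}
Let $H'$ be the prescribed image of $H$. Given $g$, define $f$ as prescribed on $H$ and equal to $g$ on $\{a\notin H:g(a)\notin H'\}$, and complete it uniformly at random. The law of $f$ is invariant under permutations of the values outside $H'$, so it is the required law. The two bijections differ at $a$ only if $a\in H$ or $g(a)\in H'$. By Lemma \ref{iid},
\[
|\ee F(f)-\ee F(g)|\le\ee\alpha(g,f)\le(k^2+2k|H|)/n=O(\ep').
\]
Now put
\[
c_a(f):=\sum_{z,r}\nu(z,r)\sum_{j<r}Q_f^j(z,a).
\]
Then $c_a(f)\le k\kappa$ by double stochasticity, and $\sum_ac_a(f)\le k$. So $\|c(f)\|\le k\sqrt\kappa$. For any bijection $f'$, stability gives
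\[
|F(f)-F(f')|\le\sum_{a:f(a)\ne f'(a)}c_a(f).
\]
Let $M$ be a median of $F(f)$. Apply Talagrand's inequality to the restriction of $f$ to $S\setminus H$, with $\mathcal A=\{F\le M\}$ and with $\mathcal A=\{F\ge M\}$. This gives
\[
\pp\bigl(|F(f)-M|>sk\sqrt\kappa\bigr)\le4e^{-s^2/16}\quad\text{for all }s>0.
\]
Integrating shows that $\ee F(f)=M+O(k\sqrt\kappa)$. To finish, take $s=8\sqrt{\log n}$ and note that $k\sqrt{\kappa\log n}\le\ep'$.
\end{proof}

We now fix $x\in S$ and build a source from it. For $H\subseteq S$, let $\tau$ be the first time that the chain is outside $H$, and put
\begin{equation}\label{exit}
\nu(z,r):=\bp_x(\tau=k-r,\ X_\tau=z),\qquad0\le r\le k.
\end{equation}
This depends on $f$ only through its values on $H$. Start with $H$ empty. As long as some $z$ has $\sum_r\nu(z,r)>\kappa$, add the first such $z$ (in a fixed ordering of $S$) to $H$, reveal $f(z)$, and recompute $\nu$. Let $a_1=x,a_2,\ldots$ be the states added.

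Each $a_i$ is visited by time $k$ with probability greater than $\kappa$. So the procedure stops with $|H|\le(k+1)/\kappa\le L^7$. From now on, $H$, $\tau$ and $\nu$ refer to this final stage. Then $\nu$ is a source with no mass on $H$. Given the outcome of the procedure, $f$ is uniform among the bijections with the revealed values.

Call a step $a\to b$ \emph{large} if $Q(a,b)\ge\rho$. An \emph{inner path} is a path from $x$ whose steps are all large and whose states, except possibly the last, lie in $H$.

\begin{lmm}\label{two}
With probability at least $1-2n^{-1.52}$, for every $b\in S$ and $j\ge0$ there are at most two inner paths of length $j$ ending at $b$.
\end{lmm}
\begin{proof}
Let $N(v):=\{b:p(v,b)\ge\rho\}$, and put $N_0:=\{x\}$ and $N_i:=N(f(a_i))$. Each $a_i$ belongs to $N_l$ for some $l<i$. This is clear for $i=1$. If it failed for some $i\ge2$, the probability of leaving $\{a_1,\ldots,a_{i-1}\}$ at $a_i$ by time $k$ would be at most $k\rho<\kappa$.

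Call $i\ge1$ a \emph{clash} if some set $N(v)$ meets both $N_i$ and $N_0\cup\cdots\cup N_{i-1}$. Every $N(v)$ has at most $1/\rho$ elements, and every state lies in at most $1/\rho$ of these sets. Since $|H|\le1/\rho$, the union above has at most $\rho^{-2}$ elements. Therefore at most $\rho^{-5}$ values of $f(a_i)$ produce a clash. Given the past, a clash has probability at most $2\rho^{-5}/n$. So the probability of two or more clashes is at most $2\rho^{-12}n^{-2}=2n^{-1.52}$.

Suppose that there is at most one clash. If $N_i$ meets $N_l$ with $l<i$, then $i$ is a clash. If $N_i$ meets both $N_l$ and $N_{l'}$ with $l<l'<i$, then $l'$ is a clash as well, as we see by taking $v=f(a_i)$. Hence at most one pair $N_l,N_i$, with $l<i$, can intersect.

Trace an inner path backward from $b$. The predecessor of a state is some $a_s$ such that $N_s$ contains that state. If no pair intersects, or if $l=0$, the predecessor is unique and we are done. Otherwise, the only choices occur at states of $N_l\cap N_i$, where the predecessor is $a_l$ or $a_i$. In this case $x$ has no predecessor, and each $a_s$ with $2\le s\le l$ has a unique predecessor, whose index is smaller. So there is exactly one inner path ending at $a_l$. It follows that a backward path can choose $a_l$ at most once, and that the position of this choice is determined by $j$. Thus at most one path of length $j$ makes that choice, and at most one never makes it.
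\end{proof}

Let $\tau':=\min\{\tau-1,k\}$, so that $X_0,\ldots,X_{\tau'}$ lie in $H$. The chain gathers little information before it leaves $H$.

\begin{lmm}\label{inside}
If the conclusion of Lemma \ref{two} holds, then $\bp_x(W_{\tau'}<L^{-9})=O(\ep')$.
\end{lmm}
\begin{proof}
The probability that one of the first $k$ steps ends in $H$ and is not large is at most $k|H|\rho\le k/L$. If this does not happen, then $(X_0,\ldots,X_{\tau'})$ is one of at most $2(k+1)L^7$ inner paths of length at most $k$ ending in $H$. Those of weight less than $L^{-9}$ have total weight at most $2(k+1)/L^2$.
\end{proof}

All the pieces are now in place.

\begin{proof}[Proof of Theorem \ref{thm1}]
Condition on the outcome of the exploration, and apply Proposition \ref{conc} to $D$ and to $\Phi$. Combining this with Proposition \ref{mean} and Lemma \ref{two}, we find that with probability at least $1-3n^{-1.52}$, the conclusion of Lemma \ref{two} holds and
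\[
D(f)\le\Phi(f)+\ep/4+O(\ep').
\]
By a union bound, this is true for all $x$ and all $k\le n^{1/500}$, outside a fraction $3n^{-0.518}$ of bijections. Fix a bijection outside that set.

By the Markov property at $\tau$, the measure $Q^k(x,\cdot)$ is $Z_f/n$ plus a measure of mass $\bp_x(\tau>k)$. So $d_x(k)\le D(f)+\bp_x(\tau>k)$. On $\{\tau\le k\}$, put
\[
\nu_*:=\nu(X_\tau,k-\tau),\qquad W':=W_k/W_\tau,\qquad\Psi:=\phi(\nu_*,W').
\]
On $\{\tau>k\}$, put $\Psi:=1$. Using the Markov property again,
\begin{equation}\label{almost}
d_x(k)\le\be_x\Psi+\ep/4+O(\ep').
\end{equation}

Let $q:=Q(X_{\tau-1},X_\tau)$. We discard the three events
\[
\{W_{\tau'}<L^{-9}\},\qquad\{\tau\le k,\ q<\nu_*L^{-8}\},\qquad\{\tau\le k,\ \nu_*<1/(nL^2)\}.
\]
The first has probability $O(\ep')$ by Lemma \ref{inside}. For the second, the probability of exiting at a given time through a given step $a\to z$ is at most $Q(a,z)$. Summing over $a\in H$ and over $(z,r)$ gives at most $|H|L^{-8}\le1/L$. The third has probability at most $n(k+1)/(nL^2)\le1/L$.

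Suppose that none of these events occurs and that $W_k<L^{-25}/n$. Then $W_k<W_{\tau'}$, so $\tau\le k$ and $W_\tau=W_{\tau'}q\ge\nu_*L^{-17}$. Hence $\nu_*W'\le L^{-8}/n$, and therefore $W'\le L^{-6}=\kappa$. This gives $\Psi\le L^{-8}/\ep\le\ep'$. We have shown that
\[
\be_x\Psi\le\bp_x(W_k\ge L^{-25}/n)+O(\ep').
\]
With \eqref{almost}, this proves \eqref{main} if $n_0$ is large enough.

Finally, suppose that $\delta\ge\rho$. Every step of positive probability is then large, so each $\nu(z,r)$ is the sum of the weights of at most two paths. Consequently
\[
\bp_x(\tau\le k,\ W_\tau<\ep\nu_*/8)\le\ep/8.
\]
Discard this event and $\{W_{\tau'}<L^{-9}\}$, and suppose that $W_k<\ep^3/(64n)$. As before, $\tau\le k$. Now $W'\le L^9/(\rho n)\le\kappa$, and so $\Psi\le8nW_k/\ep^2\le\ep/8$. By \eqref{almost},
\[
d_x(k)\le\bp_x\bigl(W_k\ge\ep^3/(64n)\bigr)+\ep/2+O(\ep'),
\]
which proves the last assertion of the theorem.
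\end{proof}

\section{Proofs of Theorem \ref{thm2} and the corollaries}\label{proof2}
We keep the notation of Section \ref{proof1}.

\begin{proof}[Proof of Theorem \ref{thm2}]
For any source $\nu$ and any real $s$, the function
\[
G(f):=\sum_{z,r}\nu(z,r)\,\bp_z^f(I_r\le s)
\]
is stable. By Lemma \ref{iid} and Proposition \ref{conc}, under the conditions of that proposition,
\begin{equation}\label{gconc}
G(f)=\sum_{z,r}\nu(z,r)\,\pp(J_r\le s)+O(\ep')
\end{equation}
with probability at least $1-4n^{-4}$. We will use this $O(nk)$ times in all for times up to $k$. The exceptional fraction $3n^{-0.518}$ from Section \ref{proof1} thus grows by $O(n^{-2})$, and remains below $n^{-1/2}$.

First take $H$ empty and $\nu(z,k)=1/n$ for all $z$, with no mass at other times. Apply \eqref{gconc} at the two thresholds in \eqref{main}, and average \eqref{main} over $x$. This gives the bounds on $\bar d(k)$.

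Next take the source \eqref{exit} and $s=\log n+25\log L$. Information is increasing along a path, so $\bp_x(I_k\le s)\le\bp_x(\tau>k)+G(f)$. Splitting the sum in \eqref{gconc} according to whether $r\ge k-T$, we obtain
\[
\bp_x(I_k\le s)\le\bp_x(\tau>T)+\pp(J_{k-T}\le s)+O(\ep').
\]
If $\tau>T$, then $W_{\tau'}\le\Delta^T<L^{-9}$. So $\bp_x(\tau>T)=O(\ep')$ by Lemma \ref{inside}. The bound on $d(k)$ now follows from \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $d^*$ stand for $\bar d$ or $d$, according to the case considered. Take $\ep=1/\log n$ and $k=\lfloor st\rfloor$, with $s>0$ fixed. Then $\log L=O(\log(t\log n))=o(\log n)$. Under \eqref{burn}, we can choose $T=o(t)$ in Theorem \ref{thm2}. If the rows of $P$ are rearrangements of one another, then $I_k$ has the law of $J_k$ for every $f$ and $x$, and we use Theorem \ref{thm1} instead. In all cases, with probability tending to one,
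\begin{equation}\label{sandwich}
\begin{split}
d^*(k)&\ge\pp\bigl(J_k\le(1-o(1))\log n\bigr)-o(1),\\
d^*(k)&\le\pp\bigl(J_{k-o(t)}\le(1+o(1))\log n\bigr)+o(1).
\end{split}
\end{equation}
If \eqref{varent} holds, both sums have mean $(s+o(1))\log n$ and variance $o((\log n)^2)$. Chebyshev's inequality gives the cutoff at $t$.

Otherwise, pass to a subsequence on which $\sigma^2\ge\beta h\log n$ for some fixed $\beta>0$. Let $\zeta:=\xi/\log n$, so that $t\,\ee\zeta=1$ and $t\,\ee\zeta^2\ge\beta$. A row has only $n$ entries, so $\pp(\xi>\log n+y)\le e^{-y}$ for $y\ge0$. Hence $t\,\ee[\zeta^2;\zeta>2]\to0$, and
\[
\beta\le t\,\ee\zeta^2\le\beta/2+4t\,\pp(\zeta>\beta/2)+o(1).
\]
Thus eventually $\pp(\zeta>\beta/2)\ge\beta/(9t)$. Among $\lfloor t/5\rfloor$ independent copies of $\zeta$, the number exceeding $\beta/2$ therefore dominates a binomial variable that converges to a Poisson variable of mean $\beta/45$. This number exceeds $4/\beta$ with probability at least some $\gamma>0$, and in that event $J_{\lfloor t/5\rfloor}>2\log n$. By \eqref{sandwich},
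\[
d^*(\lfloor t/4\rfloor)\le1-\gamma+o(1).
\]
On the other hand, Markov's inequality gives $\pp(J_{\lfloor t/2\rfloor}\le\frac34\log n)\ge1/3$, and so
\[
d^*(\lfloor t/2\rfloor)\ge1/3-o(1).
\]
Since $d^*$ is nonincreasing, these two bounds exclude a cutoff at any sequence of times.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
In part (1), $I_k=k\log m$. The claim follows from the last assertion of Theorem \ref{thm1} and the monotonicity of $d$.

In part (2), $\Delta\le1-\delta$ and $0\le\xi\le\log(1/\delta)$. So $h$ and $\sigma$ are of order one and $t$ is of order $\log n$. Apply Theorem \ref{thm2} with $\ep=1/\log n$ and $T=O(\log\log n)$. For $k=\lfloor t+\lambda\sigma\sqrt t/h\rfloor$, both $J_k$ and $J_{k-T}$ have mean $\log n+\lambda\sigma\sqrt t+O(\log\log n)$ and variance $(1+o(1))\sigma^2t$. The claim follows from the central limit theorem for uniformly bounded summands.

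For part (3), let $\gamma:=1/\log(1/\eta)$. Each row of $P$ is majorized by the vector $(1-\eta,\eta,0,\ldots,0)$. By convexity,
\[
\sum_bp(v,b)^{1+\gamma}\le(1-\eta)^{1+\gamma}+\eta^{1+\gamma}\le1-\eta+\eta/e\le e^{-\eta/2}.
\]
Hence $\be_xW_k^\gamma\le e^{-\eta k/2}$ for every $f$ and $x$. For $k=\lceil5\gamma(\log n)/\eta\rceil$, Markov's inequality gives
\[
\bp_x(I_k\le2\log n)\le\exp(2\gamma\log n-\eta k/2)\le\exp(-\tfrac12\gamma\log n)\le e^{-300}.
\]
For large $n$ we have $k\le n^{1/500}$, and $25\log L\le\log n$ when $\ep=1/8$. So Theorem \ref{thm1} gives $d(k)\le1/4$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{proof3}
This section is independent of the previous two. We may assume that $\Delta<1$. For $u\in\rr^S$ and a permutation $\theta$ of $S$, define
\[
\md_\theta(u):=\sum_v\bigl(u(v)-u(\theta v)\bigr)^2,\qquad\me(u):=\|u\|^2-\|Pu\|^2.
\]
The first lemma supplies the expansion.

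\begin{lmm}\label{expand}
There are universal constants $\beta,C>0$ such that the following holds. Let $\theta$ be a permutation of $S$ without fixed points, and let $\pi$ be a uniform permutation. With probability at least $1-Cn^{-1/8}$,
\begin{equation}\label{poincare}
\sum_{j=0}^2\md_\theta(u\circ\pi^j)\ge\frac{\beta^2}{12}\|u\|^2\quad\text{for all }u\text{ with }\sum_vu(v)=0.
\end{equation}
\end{lmm}
\begin{proof}
The left side is the sum of the squared differences of $u$ over the edges $\{\pi^jv,\pi^j\theta v\}$, where $v\in S$ and $0\le j\le2$. These edges form a $6$-regular multigraph. By Cheeger's inequality \cite[Chapter 13]{lp}, \eqref{poincare} holds if every set $A$ with $1\le|A|\le n/2$ has more than $\beta|A|$ boundary edges.

Suppose that a set $A$ of size $a$ violates this. Label each $v$ by the word
\[
\omega(v):=\bigl(1_A(v),1_A(\pi v),1_A(\pi^2v)\bigr).
\]
Then $K:=\{v:\omega(v)\ne\omega(\theta v)\}$ has at most $\beta a$ elements. We will take a union bound over such labelings.

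Let $q$ be the empirical distribution of the labels. There are at most $(a+1)^7$ possibilities for $q$, since each nonzero word occurs at most $a$ times. Under $q$, the first two letters have the same law as the last two. Let $H_j$ be the entropy of the first $j$ letters. Conditioning reduces entropy, so $H_3-H_2\le H_2-H_1\le H_2/2$. Also $nH_2\ge nH_1\ge a\log(n/a)$. Therefore
\begin{equation}\label{entropy}
n(H_3/2-H_2)\le-nH_2/4\le-\frac a4\log\frac na.
\end{equation}

We count the labelings with a given $q$. There are at most $(en/(\beta a))^{\beta a}$ choices of $K$. Cut the cycles of $\theta$ after each element of $K$. The labeling is constant on each resulting piece. Since $\theta$ has no fixed points, there are at most $\beta a$ pieces of size one, and they can be labeled in at most $8^{\beta a}$ ways. Suppose that the other pieces are given independent labels with law $q$. Each of them has at least two elements, so the restriction of any labeling under consideration has probability at least
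\[
\prod_vq(\omega(v))^{1/2}=e^{-nH_3/2}.
\]
Hence there are at most $e^{nH_3/2}$ such restrictions.

Now fix a labeling. For each $w\in\{0,1\}^2$, the permutation $\pi$ must map the states whose label ends in $w$ onto the states whose label begins with $w$. Call their number $n_w$. This event has probability $\prod_wn_w!/n!$. The sequence $m!/(m/e)^m$ is increasing, and is at most $e\sqrt m$ for $m\ge1$. Since $n_w\le a$ for $w\ne00$, the probability is at most $(e\sqrt a)^3e^{-nH_2}$.

By \eqref{entropy}, the probability that some set of size $a$ is a violation is at most
\[
(a+1)^7(e\sqrt a)^3\Bigl(\frac{8en}{\beta a}\Bigr)^{\beta a}\Bigl(\frac an\Bigr)^{a/4}.
\]
Choose $\beta\le1/16$ with $(8e/\beta)^\beta\le2^{1/16}$. As $n/a\ge2$, the bound is then
\[
O\bigl(a^9(a/n)^{a/8}\bigr)=O\bigl(a^{10}2^{-a/8}n^{-1/8}\bigr).
\]
Summing over $a$ completes the proof.
\end{proof}

The second lemma extracts a permutation without fixed points from $P$.

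\begin{lmm}\label{derange}
There is a random permutation $\theta$ without fixed points such that $\ee\md_\theta(u)\le8\me(u)/(1-\Delta)$ for all $u$.
\end{lmm}
\begin{proof}
The matrix $M:=P^TP$ is symmetric and stochastic, with $M(a,a)\le\Delta$, and
\[
\me(u)=\frac12\sum_{a,b}M(a,b)(u(a)-u(b))^2.
\]
Let each $a$ choose a state $a'\ne a$, taking $a'=b$ with probability $M(a,b)/(1-M(a,a))$. Then
\[
\ee\sum_a(u(a)-u(a'))^2\le2\me(u)/(1-\Delta).
\]
The edges $\{a,a'\}$ cover $S$. A minimal subfamily that covers $S$ is a disjoint union of stars, each with at least two vertices. Let $\theta$ permute the vertices of each star cyclically. If $o$ is the center of the star containing $v$, then
\[
(u(v)-u(\theta v))^2\le2(u(v)-u(o))^2+2(u(\theta v)-u(o))^2.
\]
Summing over $v$ gives $\md_\theta(u)\le4\sum_a(u(a)-u(a'))^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By the Birkhoff--von Neumann theorem, there is a random permutation $\chi$ with $\pp(\chi(v)=b)=p(v,b)$. Take $\theta$ from Lemma \ref{derange}, with $f,\chi,\theta$ independent, and put $\pi:=\chi\circ f$. Given $(\chi,\theta)$, the permutation $\pi$ is uniform. By Lemma \ref{expand} and Markov's inequality, for all but a fraction $2Cn^{-1/8}$ of bijections $f$, the conditional probability of \eqref{poincare} given $f$ is at least $1/2$. Fix such an $f$. From now on, $\ee$ averages over $(\chi,\theta)$ only.

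Let $u$ have sum zero, and put $u_j:=Q^ju$ and $e_j:=\|u_j\circ\pi-u_{j+1}\|$. Since $u_{j+1}=(Pu_j)\circ f$,
\[
\ee\,e_j^2=\ee\|u_j\circ\chi-Pu_j\|^2=\me(u_j)=\|u_j\|^2-\|u_{j+1}\|^2.
\]
We have $\|u\circ\pi-u_1\|=e_0$ and $\|u\circ\pi^2-u_2\|\le e_0+e_1$. Also $\md_\theta(u'+u'')\le2\md_\theta(u')+8\|u''\|^2$ for any $u',u''$. Thus
\[
\sum_{j=0}^2\md_\theta(u\circ\pi^j)\le2\sum_{j=0}^2\md_\theta(u_j)+24(e_0^2+e_1^2).
\]
Taking expectations and using Lemma \ref{derange},
\[
\frac{\beta^2}{24}\|u\|^2\le\frac{40}{1-\Delta}\sum_{j=0}^2\me(u_j)=\frac{40}{1-\Delta}\bigl(\|u\|^2-\|Q^3u\|^2\bigr).
\]
This proves the first assertion, with $c=\beta^2/1920$. Both $Q$ and $Q^T$ are contractions that preserve the vectors of sum zero, so the same estimate holds for $Q^T$. Applying it repeatedly to $1_{\{x\}}-\mu$, and then using the Cauchy--Schwarz inequality, gives the bound on $d(k)$.
\end{proof}

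\section{Examples and open problems}\label{open}
One might hope that Theorem \ref{thm1} holds for every matrix with a bounded window and at all times, and that Theorem \ref{thm2} holds with $T=0$. Each of these hopes is false. In the examples below, $S$ is partitioned into blocks, and $P$ moves to a uniform element of the current block. The number $\ep<1/2$ is fixed.

\emph{The window must be of order at least $\log\log n$.} Take one block $K$ of size $n/2+O(\log n)$, and let the other blocks have size $m=\lfloor\frac12\log_2n\rfloor$. Reveal $f$ on $\lfloor n^{3/4}\rfloor$ small blocks in turn. Each is mapped into $K$ with conditional probability $n^{-1/2+o(1)}$, so with probability tending to one this happens for some block. If $f(x)$ lies in that block, then $X_2$ is uniform on $K$. Thus $d_x(2)=1/2+o(1)$, although
\[
I_2=\log(m|K|)=\log n+\log\log n+O(1).
\]

\emph{Some restriction on time is necessary.} Take one block of size two, and let all other blocks be singletons. The union of the cycles of $f$ that meet this block is closed for $Q$. It has size $j$ with probability $2(j-1)/(n(n-1))$, and hence size at most $n/2$ with probability $1/4+o(1)$. In that event, a chain started in it has $d_x(k)\ge1/2$ forever. But $I_k\ge\lfloor k/n\rfloor\log2$, so the upper bound in \eqref{main} fails at $k=\lceil50n\log n\rceil$.

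\emph{The worst start can be slower than the average.} Put $(1/2+o(1))n$ states in blocks of size two, and the rest in blocks of size $m$, where $\log m\sim\log n/\sqrt{\log\log n}$. By Corollary \ref{cor1}, $\bar d$ has a cutoff at $t\sim2\sqrt{\log\log n}$. Let $j=\lfloor\log_2\log n\rfloor-2$. From a fresh starting point, reveal the values of $f$ needed for the first $j$ steps, stopping as soon as one fails to land in a previously unseen block of size two. At most $\frac14\log n$ values are involved, so a trial succeeds with conditional probability at least $n^{-1/4}$. With probability tending to one, one of $\lfloor\sqrt n\rfloor$ successive trials succeeds, and then $d(j)\ge1-2^j/n$. So $d$ does not have a cutoff at $t$. In particular, neither \eqref{burn} nor the third condition in \eqref{bphyp} can simply be deleted.

Three questions remain. First, we do not know whether Theorem \ref{thm1} extends to all $k\le n^{1-\gamma}$ for fixed $\gamma>0$, or whether the term $\log k$ in its window is needed. This concerns matrices with some nearly deterministic rows. When $1-\Delta<n^{-1/600}$, our general bound on the mixing time is $O(\log n/(1-\Delta))$, from Theorem \ref{thm3}. We expect that the factor $\log n$ can be removed in this range.

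Second, in the setting of Corollary \ref{cor2}(1), we have bounded the window but not identified the profile inside it. The switching in Proposition \ref{mean} suggests that, from a typical start, the number of paths of length $k$ to a typical target is approximately Poisson with mean $m^k/n$.

Finally, our proofs do not exhibit a good bijection. It would be interesting to find an explicit $f$ for which the walk of Section \ref{intro} mixes in $\log_3n+O(1)$ steps.

\begin{thebibliography}{99}

\bibitem{bp} A.~Ben-Hamou and Y.~Peres. Cutoff for permuted Markov chains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59(1), 2023. arXiv:2104.03568.

\bibitem{bs} A.~Ben-Hamou and J.~Salez. Cutoff for nonbacktracking random walks on sparse random graphs. \emph{Ann. Probab.} 45:1752--1770, 2017.

\bibitem{bcs1} C.~Bordenave, P.~Caputo and J.~Salez. Random walk on sparse random digraphs. \emph{Probab. Theory Related Fields} 170:933--960, 2018.

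\bibitem{bcs2} C.~Bordenave, P.~Caputo and J.~Salez. Cutoff at the ``entropic time'' for sparse Markov chains. \emph{Probab. Theory Related Fields} 173:261--292, 2019.

\bibitem{bqz} C.~Bordenave, Y.~Qiu and Y.~Zhang. Spectral gap of sparse bistochastic matrices with exchangeable rows. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020. arXiv:1805.06205.

\bibitem{cd} S.~Chatterjee and P.~Diaconis. Speeding up Markov chains with deterministic jumps. \emph{Probab. Theory Related Fields} 178:1193--1214, 2020.

\bibitem{cdg} F.~R.~K. Chung, P.~Diaconis and R.~L. Graham. Random walks arising in random number generation. \emph{Ann. Probab.} 15:1148--1165, 1987.

\bibitem{cgj} N.~Cook, L.~Goldstein and T.~Johnson. Size biased couplings and the spectral gap for random regular graphs. \emph{Ann. Probab.} 46:72--125, 2018.

\bibitem{dubail} B.~Dubail. Cutoff for mixtures of permuted Markov chains: general case. arXiv:2402.03415, 2024.

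\bibitem{ev} S.~Eberhard and P.~P. Varj\'u. Mixing time of the Chung--Diaconis--Graham random process. \emph{Probab. Theory Related Fields} 179:317--344, 2021.

\bibitem{hv} T.~S. Han and S.~Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inform. Theory} 39:752--772, 1993.

\bibitem{hpx} J.~He, H.~T. Pham and M.~W. Xu. Mixing time of fractional random walk on finite fields. \emph{Electron. J. Probab.} 27, 2022.

\bibitem{hss} J.~Hermon, A.~Sly and P.~Sousi. Universality of cutoff for graphs with an added random matching. \emph{Ann. Probab.} 50:203--240, 2022.

\bibitem{lp} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{ls} E.~Lubetzky and A.~Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.} 153:475--510, 2010.

\bibitem{salez} J.~Salez. Cutoff for non-negatively curved Markov chains. \emph{J. Eur. Math. Soc.} 26, 2024.

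\bibitem{tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81:73--205, 1995.

\end{thebibliography}

\end{document}
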